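\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,shuffle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PD}{\mathrm{PD}}
\newcommand{\QPD}{\mathrm{QPD}}
\newcommand{\RD}{\mathrm{R}}
\newcommand{\ShS}{\mathrm{SS}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\runs}{\mathrm{runs}}
\newcommand{\sweeps}{\mathrm{sweeps}}
\newcommand{\dep}{\mathrm{depth}}
\newcommand{\flatten}{\mathrm{flat}}
\newcommand{\bump}{\mathrm{bump}}
\newcommand{\sch}{\mathfrak{S}}
\newcommand{\Fund}{\mathfrak{F}}

\begin{document}

\title[Slide polynomials and depth]{Schubert polynomials, slide polynomials \\ and the depth of a reduced word}
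\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Assaf and Searles that expands Schubert polynomials into fundamental slide polynomials and determines exactly when the expansion stabilizes. The proof uses one statistic on words, the depth, which is the largest amount by which the number of runs of a suffix exceeds its first letter. Two counts give the maximum depth of a reduced word, and the exchange property shows that no depth is skipped. The same argument yields the slide product rule and the exact point at which the slide expansion of a product of Schubert polynomials stabilizes, which can be earlier than previously asserted.
\end{abstract}

\maketitle

\section{Introduction}

Schubert polynomials were introduced by Lascoux and Sch\"utzenberger \cite{LS82} in order to compute in the cohomology of the flag variety. By work of Billey, Jockusch and Stanley \cite{BJS93} and of Bergeron and Billey \cite{BB93}, their monomials are indexed by \emph{pipe dreams}. Assaf and Searles \cite{AS17} gathered these monomials into \emph{fundamental slide polynomials}. They proved that $\sch_w$ has one such term for each \emph{quasi-Yamanouchi} pipe dream, and that, as fixed points are prepended to $w$, the expansion gains terms at every step up to an explicit threshold $\eta(w)$ and none afterwards. This refines Macdonald's theorem \cite{Mac91} that Schubert polynomials converge to Stanley symmetric functions \cite{Sta84}. They also found a positive rule for multiplying slide polynomials.

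In this paper, we give a simpler proof of the expansion together with its sharp stabilization \cite[Theorems 3.13 and 4.12, Corollary 4.13]{AS17}, and we obtain the product rules \cite[Theorems 5.11 and 5.13]{AS17} from the same lemma. We start, as \cite{AS17} does, from the pipe dream description of Schubert polynomials, and we use no result of that paper.

The expansion and the product rule already have short proofs. The greatest compatible sequence of a word goes back to Reiner and Shimozono \cite{RS95}, and Assaf \cite{Ass17} used it to index the expansion by reduced words. Assaf and Bergeron \cite{AB20} derived the product rule from flagged $P$-partitions. Nadeau and Tewari \cite{NT23} simplified that theory, and theirs is the treatment closest to ours; see also Hardt and Wallach \cite{HW24}. Nadeau, Spink and Tewari \cite{NST24} reach the expansion from divided differences. Sections~\ref{sec:schub} and \ref{sec:slide} condense the compatible sequence argument, and we claim no new idea for it. In our formulation, the pipe dreams with a given word are the solutions of one recursive inequality, and the quasi-Yamanouchi condition is the case of equality.

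Our main simplification concerns stability, for which we know of no proof besides the original. That proof bounds the lowest cross of a virtual pipe dream by rearranging the pipe dream to remove empty rows. It then appeals to the connectivity of reduced words under braid and commutation moves, and follows the crosses through each move case by case. We solve the recursion instead, which expresses the lowest row by a statistic that we call \emph{depth}. In Section~\ref{sec:max}, we bound the depth by counting increasing and decreasing factors; the word attaining the bound is a bubble sort, as in \cite[Lemma 4.8]{AS17}. In Section~\ref{sec:exchange}, we keep the intermediate value strategy of \cite{AS17}, but observe that it needs an estimate in one direction only. This lets a single application of the classical exchange property replace both the connectivity theorem and the case analysis. The stability theorem follows in Section~\ref{sec:limit}.

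These arguments apply equally to two permutations sorted at once. In Section~\ref{sec:products}, we use this to find the exact threshold for the slide expansion of $\sch_u\sch_v$. It implies the bound in \cite[Theorem 5.16]{AS17} and corrects the claim that this bound is always tight. The threshold for the \emph{Schubert} expansion of the product is a different quantity, determined by Hardt and Wallach \cite{HW24}.

\section{Schubert polynomials}
\label{sec:schub}

\subsection{Words and pipe dreams}

A \emph{word} is a sequence $d=d_1\cdots d_\ell$ of real numbers $d_j\geq 1$, its \emph{letters}. Non-integer letters are needed only in Section~\ref{sec:struct}. A \emph{run} of $d$ is a maximal weakly increasing factor, and $\runs(d)$ is the number of runs. We write $\chi(\cdot)$ for $1$ or $0$ according as the enclosed statement is true or false. The degree zero cases being trivial, permutations are assumed to differ from the identity.

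An integer letter $a$ acts on a permutation, in one-line notation, by exchanging the entries in positions $a$ and $a+1$. It is a \emph{descent} if the first of these entries is the larger. The set $\RD(w)$ of \emph{reduced words} consists of the words of length $\inv(w)$ that sort $w$ when applied from left to right. Every letter of such a word is applied at a descent, and every inverted pair of entries is exchanged exactly once. Hence the entry $w_p$ moves right exactly
\[
  L_p = L(w)_p = \#\{q>p \mid w_q<w_p\}
\]
times. For example, $L(24153)=(1,2,0,1,0)$ and
\[
  \RD(24153)=\{4231,\ 4213,\ 2413,\ 2431,\ 2143\}.
\]

\begin{definition}
  A \emph{diagram} is a finite multiset of pairs $(r,a)$, where the \emph{row} $r$ is a positive integer and $a\geq r$ is a letter. List the pairs as $(r_1,d_1),\ldots,(r_\ell,d_\ell)$, by decreasing row and, within a row, by increasing letter. The \emph{word} of the diagram is $d$. Its \emph{weight} is the weak composition $\wt(r)$ whose $i$th part is the number of $j$ with $r_j=i$.
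\end{definition}

Thus the diagrams with word $d$ correspond to the positive integer solutions of
\begin{equation}
  r_j \leq \min\bigl(\lfloor d_j\rfloor,\ r_{j-1}-\chi(d_{j-1}>d_j)\bigr), \qquad j=1,\ldots,\ell,
  \label{e:rows}
\end{equation}
where the second argument of the minimum is omitted when $j=1$.

We number the rows of a pipe dream from south to north and its columns from west to east, and we record a cross in row $r$ and column $c$ as the pair $(r,r+c-1)$. The standard description of Schubert polynomials then reads as follows.

\begin{definition}[\cite{BJS93,BB93}]
  The set $\PD(w)$ of \emph{pipe dreams} for $w$ consists of the diagrams whose word lies in $\RD(w)$. The \emph{Schubert polynomial} is $\sch_w=\sum_{P\in\PD(w)}x^{\wt(P)}$.
\end{definition}

Note that $\PD(w)$ is nonempty. Indeed, placing $L_p$ crosses flush left in each row $p$ gives the word that sorts $w$ by inserting its entries, from last to first, into the sorted part on their right.

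\subsection{Slide polynomials}

For weak compositions $a,b$ of the same size, write $b\geq a$ if $b_1+\cdots+b_i\geq a_1+\cdots+a_i$ for all $i$. Let $\flatten(a)$ be $a$ with its zeros deleted.

\begin{definition}[\cite{AS17}]
  The \emph{fundamental slide polynomial} $\Fund_a$ is the sum of $x^b$ over all $b\geq a$ such that $\flatten(b)$ refines $\flatten(a)$.
\end{definition}

These polynomials are unitriangular with respect to monomials, so they form a basis. We write $[\Fund_a\mid f]$ for the coefficient of $\Fund_a$ in $f$.

Let $r,\rho$ be weakly decreasing sequences of $\ell$ positive integers, and say that $r$ \emph{drops} at $j$ if $r_{j-1}>r_j$. The $i$th partial sum of $\wt(r)$ counts the terms $r_j\leq i$, so
\begin{equation}
  \wt(r)\geq\wt(\rho) \iff r_j\leq\rho_j \text{ for all } j.
  \label{e:dominance}
\end{equation}
The parts of $\flatten(\wt(r))$ are the lengths of the constant blocks of $r$, from last to first. Therefore
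\begin{equation}
  \Fund_{\wt(\rho)}=\sum_r x^{\wt(r)},
  \label{e:slide}
\end{equation}
summed over the weakly decreasing positive $r$ that are termwise at most $\rho$ and drop wherever $\rho$ does.

\begin{definition}
  For a word $d$, let $\rho(d)$ be the integer sequence, not necessarily positive, that gives equality in \eqref{e:rows} for every $j$. The \emph{score} of the suffix $d_j\cdots d_\ell$ is $\runs(d_j\cdots d_\ell)-\lfloor d_j\rfloor$, and $\dep(d)$ is the largest score of a nonempty suffix.
\end{definition}

For example, $\rho(4231)=(4,2,2,1)$ and $\dep(4231)=0$, whereas $\rho(2143)=(2,1,1,0)$ and $\dep(2143)=1$.

\begin{lemma}
  The sequence $\rho(d)$ is the termwise greatest integer solution of \eqref{e:rows}, and it drops exactly where $d$ does. It is positive if and only if $\dep(d)\leq0$. The sum $\Fund(d)$ of $x^{\wt(D)}$ over all diagrams $D$ with word $d$ is $\Fund_{\wt(\rho(d))}$ in that case, and is zero otherwise.
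  \label{lem:word}
\end{lemma}

\begin{proof}
  Let $\rho=\rho(d)$. The right side of \eqref{e:rows} weakly increases with $r_{j-1}$, so by induction every solution has $r_j\leq\rho_j$. If $d_{j-1}>d_j$, then $\rho_j<\rho_{j-1}$. Otherwise $\rho_{j-1}\leq\lfloor d_{j-1}\rfloor\leq\lfloor d_j\rfloor$, and so $\rho_j=\rho_{j-1}$. Hence the solutions are exactly the weakly decreasing $r$ that are termwise at most $\rho$ and drop wherever $\rho$ does. By \eqref{e:slide}, we get $\Fund(d)=\Fund_{\wt(\rho)}$ if $\rho_\ell\geq1$, and $\Fund(d)=0$ if not. Finally, unrolling the recursion gives
  \[
    \rho_\ell=\min_j\bigl(\lfloor d_j\rfloor-\#\{i>j\mid d_{i-1}>d_i\}\bigr)=1-\dep(d). \qedhere
  \]
\end{proof}

\subsection{Quasi-Yamanouchi pipe dreams}

\begin{definition}[\cite{AS17}]
  The set $\QPD(w)$ of \emph{quasi-Yamanouchi} pipe dreams consists of those $P\in\PD(w)$ in which the first cross of each nonempty row either is in column $1$ or has a cross weakly to its east in the row directly above.
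\end{definition}

\begin{theorem}[\cite{AS17}]
  Taking words is a bijection from $\QPD(w)$ to the set of $d\in\RD(w)$ with $\dep(d)\leq0$, and
  \begin{equation}
    \sch_w=\sum_{d\in\RD(w)}\Fund(d)=\sum_{P\in\QPD(w)}\Fund_{\wt(P)}.
  \end{equation}
  \label{thm:expand}
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:word}, it suffices to see that a pipe dream is quasi-Yamanouchi exactly when equality holds throughout \eqref{e:rows}. If the $j$th cross is not first in its row, then $r_j=r_{j-1}$ and equality is automatic. If it is first, then equality says that either $r_j=d_j$, or $r_{j-1}=r_j+1$ and $d_{j-1}>d_j$. The former means that the cross is in column $1$. The latter means that the row directly above is nonempty and its last cross is weakly to the east.
\end{proof}

For example, the words in $\RD(24153)$ have depths $0,0,0,1,1$ in the order listed above, and the first three give
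\[
  \sch_{24153}=\Fund_{(1,2,0,1)}+\Fund_{(2,1,0,1)}+\Fund_{(2,2,0,0)}.
\]

\section{Stability}

\subsection{The maximum depth}
\label{sec:max}

Let $k$ be the first descent of $w$, and set
\begin{equation}
  \omega=\max_p\bigl(L_p+\chi(p\geq k+1)\bigr), \qquad \eta(w)=\inv(w)+1-\omega-k.
  \label{e:eta}
\end{equation}
This is the statistic $\eta(w)=\inv(w)-\max L(w)+\delta(w)-k$ of \cite{AS17}, where $\delta(w)$ is $0$ if $\max L(w)$ is attained after position $k$ and is $1$ otherwise. For example, $\eta(24153)=4+1-2-2=1$.

A \emph{sweep} of a word is a maximal strictly decreasing factor. Each of the $\ell-1$ gaps between letters separates either two runs or two sweeps, and never both, so
\begin{equation}
  \runs(d)+\sweeps(d)=\ell+1.
  \label{e:sweeps}
\end{equation}

\begin{lemma}
  The maximum depth of a word in $\RD(w)$ is $\eta(w)$.
  \label{lem:max}
\end{lemma}

\begin{proof}
  Let $d\in\RD(w)$ and $\epsilon=\chi(d_1\geq k+1)$. As $d_1$ is a descent, the letters of the first run are at least $k+\epsilon$. If all letters applied so far are at least $t+1$, where $t\leq k$, then the positions below $t+1$ are untouched. There is then still no descent below $t$, so the letters of the next run are at least $t$. By induction, the letters of the $i$th run are at least $k+\epsilon-i+1$. A suffix starting in that run has $\runs(d)-i+1$ runs, whence
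  \[
    \dep(d)\leq\runs(d)-k-\epsilon.
  \]
  During a sweep, the letter $a$ moves right the entry that was in position $a$ when the sweep began. So an entry moves right at most once per sweep, and $w_p$ does not do so in the first sweep if $p>d_1$. Thus $\sweeps(d)\geq L_p+\chi(p>d_1)$ for every $p$, whence
  \[
    \sweeps(d)\geq\omega-\epsilon.
  \]
  By \eqref{e:sweeps}, these two inequalities give $\dep(d)\leq\eta(w)$.

  To attain the bound, sort $w$ in passes. A pass tries the letters in decreasing order and applies each one that is a descent when its turn comes. It carries leftward the least entry met so far, so an entry moves right exactly when the pass has already met a smaller one. In particular, a full pass moves right every entry that has a smaller entry to its right.

  Begin with a partial pass using only the letters below $k+1$. We claim that afterwards each entry $w_p$ has at most $\omega-1$ smaller entries to its right. This is clear from \eqref{e:eta} if $p\geq k+1$ or if $w_p$ has moved right. Otherwise $w_p$ is smaller than all of $w_{p+1},\ldots,w_{k+1}$, so $L_p\leq L_{k+1}\leq\omega-1$, proving the claim. Now $\omega-1$ full passes finish the sort. The resulting $d\in\RD(w)$ begins with $k$ and has at most $\omega$ sweeps, so $\dep(d)\geq\runs(d)-k\geq\eta(w)$.
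\end{proof}

For example, the passes for $24153$ are $21$ and $43$, giving the word $2143$ of depth $1$.

\subsection{Intermediate depths}
\label{sec:exchange}

Deleting a letter from a word lowers the number of runs by $0$ or $1$. This is all that we need in order to compare depths.

\begin{lemma}
  The depths of the words in $\RD(w)$ form an interval of integers.
  \label{lem:interval}
\end{lemma}

\begin{proof}
  Given distinct $d,e\in\RD(w)$, we find $d'\in\RD(w)$ that shares a longer prefix with $e$ and has $\dep(d')\geq\dep(d)-1$. Repeating this step leads from a word of maximum depth to one of minimum depth without skipping any value.

  Let $\pi$ be the longest common prefix of $d$ and $e$, and let $a$ be the next letter of $e$. After $\pi$, the positions $a,a+1$ hold entries $y>z$. Write $d=\pi\sigma b\tau$, where $b$ is the letter that exchanges $y$ and $z$, and put
  \[
    f=\pi a\sigma b\tau, \qquad d'=\pi a\sigma\tau.
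  \]
  Exchanging $y$ and $z$ before $\sigma$ has the same effect as exchanging them after it, so $d'\in\RD(w)$.

  Inserting a letter lowers no score, so $\dep(f)\geq\dep(d)$. Moreover, $a\sigma$ contains a letter that is at most $b$: if $a>b$, then $\sigma$ carries $y$ from position $a$ down to position $b$, and so contains the letter $b$. The suffix of $f$ starting at this earlier letter scores at least as much as $b\tau$. Hence $\dep(f)$ is the score of some suffix other than $b\tau$. Deleting the displayed $b$ preserves the first letter of that suffix and costs it at most one run, so $\dep(d')\geq\dep(f)-1$.
\end{proof}

\subsection{Stable limits}
\label{sec:limit}

Let $1^m\times w$ be $w$ with its values raised by $m$ and the entries $1,\ldots,m$ prepended, and let $0^m\times a$ be $a$ with $m$ zeros prepended. Gessel's fundamental quasisymmetric function \cite{Ges84} is the sum $F_\alpha$ of all $x^b$ such that $\flatten(b)$ refines $\alpha$. The \emph{Stanley symmetric function} \cite{Sta84} is $S_w=\sum_{d\in\RD(w)}F_{\alpha(d)}$, where $\alpha(d)$ lists the lengths of the runs of $d$ from last to first. (Since $S_w$ is symmetric, the opposite order defines the same function.)

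\begin{theorem}[\cite{AS17}]
  Let $\eta=\eta(w)$. For $m\geq0$, the number $\#\QPD(1^m\times w)$ is positive, increases strictly on $0\leq m\leq\eta$, and equals $\#\RD(w)$ exactly when $m\geq\eta$. For $0\leq n<m$, the identity
  \begin{equation}
    \sch_{1^m\times w}=\sum_a[\Fund_a\mid\sch_{1^n\times w}]\,\Fund_{0^{m-n}\times a}
    \label{e:stable}
  \end{equation}
  holds if and only if $n\geq\eta$. For such $n$, we have
  \begin{equation}
    \lim_{m\to\infty}\sch_{1^m\times w}=\sum_a[\Fund_a\mid\sch_{1^n\times w}]\,F_{\flatten(a)}=S_w.
    \label{e:limit}
  \end{equation}
  \label{thm:stable}
\end{theorem}

\begin{proof}
  The reduced words for $1^m\times w$ are the words $d+m$ obtained by adding $m$ to each letter of some $d\in\RD(w)$. We have $\rho(d+m)=\rho(d)+m$ and $\dep(d+m)=\dep(d)-m$. By Theorem~\ref{thm:expand},
  \[
    \sch_{1^m\times w}=\sum_{d\in\RD(w),\ \dep(d)\leq m}\Fund_{\wt(\rho(d)+m)},
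  \]
  with one term for each element of $\QPD(1^m\times w)$. Some $d$ has depth at most $0$, because $\PD(w)$ is nonempty. By Lemmas~\ref{lem:max} and \ref{lem:interval}, the largest depth is $\eta$ and each of $1,\ldots,\eta$ occurs. This proves the first assertion.

  The two sides of \eqref{e:stable} differ by the terms with $n<\dep(d)\leq m$, and there are none exactly when $n\geq\eta$. Every weak composition of the right size supported on the first $m-n$ places dominates $0^{m-n}\times a$, so $\Fund_{0^{m-n}\times a}$ tends to $F_{\flatten(a)}$ coefficientwise. Since $\rho(d)$ drops exactly where $d$ does, the term indexed by $d$ tends to $F_{\alpha(d)}$, and \eqref{e:limit} follows.
\end{proof}

For example, the two words of depth $1$ for $24153$ contribute the last two terms of
\[
  \sch_{135264}=\Fund_{(0,1,2,0,1)}+\Fund_{(0,2,1,0,1)}+\Fund_{(0,2,2,0,0)}+\Fund_{(1,1,2,0,0)}+\Fund_{(1,2,1,0,0)},
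\]
and no further terms ever appear.

\section{Structure constants}
\label{sec:struct}

\subsection{Slide product}
\label{sec:slide}

Suppose that the words $d$ and $e$ have no letter in common, and let $d\shuffle e$ be the set of their shuffles. Taking unions is a bijection from pairs of diagrams with words $d$ and $e$ to diagrams with word in $d\shuffle e$; the inverse separates the pairs according to their letters. Therefore
\begin{equation}
  \Fund(d)\,\Fund(e)=\sum_{f\in d\shuffle e}\Fund(f).
  \label{e:union}
\end{equation}
This is the flagged form \cite{AB20,NT23} of Stanley's fundamental lemma on $P$-partitions \cite{Sta72}, for two chains. To keep letters apart we shift one word by $\frac12$, which plays the role of the colored letters of \cite{NT23,HW24}. It remains to match \eqref{e:union} with the rule as Assaf and Searles state it.

\begin{definition}[\cite{AS17}]
  For weak compositions $a,b$ of length $n$, let
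  \[
    A=(2n-1)^{a_1}\cdots3^{a_{n-1}}1^{a_n}, \qquad B=(2n)^{b_1}\cdots4^{b_{n-1}}2^{b_n},
  \]
  with exponents denoting repetition. A \emph{spacing} of $C\in A\shuffle B$ inserts empty runs among the runs of $C$ to make $n$ runs in all. It is \emph{admissible} if the weak compositions counting the letters of $A$ and of $B$ in successive runs dominate $a$ and $b$, respectively. The set $\ShS(a,b)$ consists of those $C$ having an admissible spacing with all empty runs at the end. For such $C$, let $\bump(C)$ be the admissible spacing whose sequence of run lengths is least in dominance order. The \emph{slide product} $a\shuffle b$ is the formal sum of these sequences over $C\in\ShS(a,b)$.
\end{definition}

The proof below shows in passing that $\bump(C)$ exists.

\begin{theorem}[\cite{AS17}]
  We have $\Fund_a\Fund_b=\sum_c[c\mid a\shuffle b]\,\Fund_c$, where $[c\mid a\shuffle b]$ is the multiplicity of $c$ in $a\shuffle b$.
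  \label{thm:product}
\end{theorem}

\begin{proof}
  Let $C^*$ be the word obtained by reversing $C$ and replacing each letter $z$ by $n+1-z/2$. The runs of $C$ become the runs of $C^*$, in reverse order. The words $A^*$ and $B^*$ are weakly decreasing, with $a_i$ letters $i+\frac12$ and $b_i$ letters $i$, respectively. So $\Fund(A^*)=\Fund_a$ and $\Fund(B^*)=\Fund_b$, and \eqref{e:union} gives $\Fund_a\Fund_b=\sum_{C\in A\shuffle B}\Fund(C^*)$.

  Fix $C$ and let $d=C^*$. Encode a spacing by letting $r_j$ be the index of the run containing the letter that became $d_j$. By \eqref{e:dominance}, applied to the letters of $A$ and of $B$ separately, the spacing is admissible exactly when $r_j\leq\lfloor d_j\rfloor$ for all $j$. Thus admissible spacings are the positive solutions of \eqref{e:rows} that drop exactly where $d$ does. By Lemma~\ref{lem:word}, one exists if and only if $\dep(d)\leq0$. This is equivalent to $C\in\ShS(a,b)$, since moving the empty runs to the end only lowers $r$. In that case $\rho(d)$ is the greatest of them, so by \eqref{e:dominance} it encodes $\bump(C)$, whose run lengths are therefore $\wt(\rho(d))$. As $\Fund(d)=\Fund_{\wt(\rho(d))}$, we are done.
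\end{proof}

For example, take $a=(0,2,0,3)$, $b=(1,0,0,1)$ and $C=8255111$. Then $C^*=(\frac92,\frac92,\frac92,\frac52,\frac52,4,1)$ and $\rho(C^*)=(4,4,4,2,2,2,1)$, so $C$ contributes $\Fund_{(1,3,0,3)}$.

\subsection{Products of Schubert polynomials}
\label{sec:products}

Theorems~\ref{thm:expand} and \ref{thm:product} immediately give the Littlewood--Richardson rule for the slide expansion.

\begin{corollary}[\cite{AS17}]
  For permutations $u,v$, we have
  \[
    [\Fund_c\mid\sch_u\sch_v]=\sum_{P\in\QPD(u)}\ \sum_{Q\in\QPD(v)}[c\mid\wt(P)\shuffle\wt(Q)].
  \]
\end{corollary}

To see when this expansion stabilizes, let $k$ be the smaller of the first descents of $u$ and $v$, and set
\begin{align*}
  \omega&=\max_p\bigl(\max(L(u)_p,L(v)_p)+\chi(p\geq k+1)\bigr),\\
  \eta(u,v)&=\inv(u)+\inv(v)+1-\omega-k.
\end{align*}
For example, $\eta(24153,21534)=4+3+1-3-1=4$.

\begin{theorem}
  For $0\leq n<m$, the identity
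  \begin{equation}
    \sch_{1^m\times u}\sch_{1^m\times v}=\sum_a[\Fund_a\mid\sch_{1^n\times u}\sch_{1^n\times v}]\,\Fund_{0^{m-n}\times a}
    \label{e:stable-product}
  \end{equation}
  holds if and only if $n\geq\eta(u,v)$. For such $n$, we have
  \[
    S_uS_v=\sum_a[\Fund_a\mid\sch_{1^n\times u}\sch_{1^n\times v}]\,F_{\flatten(a)}.
  \]
  \label{thm:stable-product}
\end{theorem}

\begin{proof}
  Let $\RD(u,v)$ be the set of all shuffles of a word in $\RD(u)$ with a word $e+\frac12$, where $e\in\RD(v)$. By \eqref{e:union} and Lemma~\ref{lem:word},
  \[
    \sch_{1^m\times u}\sch_{1^m\times v}=\sum_{d\in\RD(u,v),\ \dep(d)\leq m}\Fund_{\wt(\rho(d)+m)}.
  \]
  Take $u,v$ in a common symmetric group. Write $u$ in positions $1,2,\ldots$ and $v$ in positions $\frac32,\frac52,\ldots$, and compare an entry only with entries of its own permutation. The letter $a$ still exchanges positions $a$ and $a+1$, and $\RD(u,v)$ is the set of words of length $\inv(u)+\inv(v)$ that sort both permutations. There is no descent below $k$, and at least one of $k,k+\frac12$ is a descent.

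  In this setting the proof of Lemma~\ref{lem:interval} applies word for word, and so does that of the upper bound in Lemma~\ref{lem:max}. The construction attaining the bound needs two changes. In the inequality $L_p\leq L_{k+1}$ and the comparison leading to it, use whichever of the positions $k+1,k+\frac32$ belongs to the same permutation as $p$. Also, the resulting word begins with $k$ or $k+\frac12$, and either has integer part $k$.

  Hence the depths in $\RD(u,v)$ form an interval with maximum $\eta(u,v)$. Its minimum is at most $0$, because $\sch_u\sch_v\neq0$. The two sides of \eqref{e:stable-product} differ by the terms with $n<\dep(d)\leq m$, and there are none exactly when $n\geq\eta(u,v)$. Letting $m\to\infty$ gives the last assertion.
\end{proof}

\begin{remark}
  The bound obtained in the proof of \cite[Theorem 5.16]{AS17} is
  \[
    \zeta(u,v)=\max\bigl(\inv(u)+\eta(v),\ \inv(v)+\eta(u)\bigr).
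  \]
  If $k$ is the first descent of $u$, say, then the value of $\omega$ for the pair is at least that for $u$. So $\eta(u,v)\leq\inv(v)+\eta(u)\leq\zeta(u,v)$, and Theorem~\ref{thm:stable-product} recovers that bound. It is stated there to be tight, but it need not be. For $u=21$ and $v=312$, we have $\zeta(u,v)=2$ and $\eta(u,v)=1$. Indeed, $\RD(u,v)$ consists of $(1,\frac32,\frac52)$, $(\frac32,1,\frac52)$ and $(\frac32,\frac52,1)$, so that for every $m\geq1$,
  \[
    \sch_{1^m\times21}\,\sch_{1^m\times312}=\Fund_{0^{m-1}\times(0,3)}+\Fund_{0^{m-1}\times(2,1)}+\Fund_{0^{m-1}\times(1,2)}.
  \]
\end{remark}

\end{document}
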